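\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title{On the idempotents of tensor algebras\\ in three or more variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

For $k\ge2$ let $V_k$ be the Varopoulos algebra of those functions on $\N^k$ whose restrictions to finite boxes have uniformly bounded norms in the projective tensor product $\ell^\infty\widehat\otimes\cdots\widehat\otimes\ell^\infty$ (cf.\ \cite{v}). The least bound is the norm of $V_k$. The elements of $V_k$ are the coefficient multipliers of bounded $k$-linear forms on $c_0$. An idempotent is the indicator of a set $E$, and we call $\|\one_E\|$ the norm of $E$. For example, the solution set of an equation $a_1(u_1)+\dots+a_k(u_k)=0$, where the $a_j$ map $\N$ into an abelian group, has norm at most $1$.

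The idempotent problem asks whether every idempotent is a finite signed sum of contractive ones. We show that for $k\ge3$ the answer is negative, and that it stays negative whatever bound is allowed for the norms of the summands.

\begin{thm}\label{t1}
Let $k\ge3$. For every real $M>1$ there is a set $E\subset\N^k$ of norm exactly $M$ in $V_k$ which is not a finite Boolean combination of sets of norm less than $M$.
\end{thm}

It follows that $\one_E$ lies at uniform distance at least $1/2$ from the algebra generated by the idempotents of smaller norm. Indeed, $\|\one_E-f\|_\infty<1/2$ would give $E=\{\operatorname{Re}f>1/2\}$.

The phenomenon depends only on the number of factors in the tensor product, even when the factors share variables. To state this we need a wider class of algebras.

\begin{defi}
For a group $\mathcal G$ of unimodular functions on a set, containing the unimodular constants, let $B(\mathcal G)$ be the Banach algebra whose unit ball is the pointwise closed convex hull of $\mathcal G$.

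(a) Let $\mathcal E=\{e_1,\dots,e_m\}$ be a family of subsets of $\{1,\dots,k\}$, none of which contains another. We put $V_{\mathcal E}=B(\mathcal G)$, where $\mathcal G$ consists of the products $\varphi_1\cdots\varphi_m$ of unimodular functions on $\N^k$ such that $\varphi_a$ depends only on the coordinates in $e_a$.

(b) Let $p$ be a prime, $e_p(j)=e^{2\pi ij/p}$, and let $W$ be the vector space of countably infinite dimension over $\F_p$. We put $B_d(W)=B(\mathcal G)$, where $\mathcal G$ consists of the functions $c\,e_p(P)$ with $|c|=1$ and $P:W\to\F_p$ a polynomial of degree at most $d$, that is, a function whose $(d+1)$-fold differences vanish.
\end{defi}

The family of singletons gives $V_k$. General families lead to the fractional Cartesian products of Blei \cite{b}. The family of all $(m-1)$-element subsets of $\{1,\dots,m\}$ gives the complex form of the cylinder intersection norm of multiparty communication complexity (cf.\ \cite{ls}). Finally, $B_1(W)$ is the Fourier--Stieltjes algebra of $W$.

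\begin{thm}\label{t2}
Every idempotent of $V_{\mathcal E}$ is a finite signed sum of contractive idempotents if and only if $m\le2$. If $m\ge3$, then for every $M>1$ there is a set of norm $M$ in $V_{\mathcal E}$ which is not a finite Boolean combination of sets of smaller norm.
\end{thm}

\begin{thm}\label{t3}
Let $p$ be a prime and $d\ge2$. For every $M>1$ there is a set of norm $M$ in $B_d(W)$ which is not a finite Boolean combination of sets of smaller norm.
\end{thm}

Thus a set whose indicator is an integral of quadratic phases, of total mass $1+\varepsilon$, need not be a Boolean combination of zero sets of systems of quadratic polynomials.

For Fourier--Stieltjes algebras the idempotent problem has a positive answer, due to Cohen \cite{c} and Host \cite{h}. A quantitative form for abelian groups was found by Green and Sanders \cite{gs}. By Grothendieck's inequality, $V_2$ is the algebra of Schur multipliers with an equivalent norm. There the problem was raised by Katavolos and Paulsen \cite{kap}, and it was recently solved, again positively, by Beke, Goh, Hatami, Jaffe and Naylor \cite{bghjn}. To our knowledge its counterparts for $k\ge3$ and for $d\ge2$ have not been decided before. Theorem \ref{t1} also shows that the norms of non-zero idempotents of $V_k$ fill $[1,\infty)$. The norms of idempotent Schur multipliers omit the interval $(1,2/\sqrt3)$ (Livshits \cite{li}), although they contain a half-line (Levene \cite{le}).

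The closest earlier negative result is due to Fang, Hambardzumyan, Harms and Hatami \cite{fhhh}. They proved that two-party communication problems of constant randomized cost are not generated by any one of them. Their examples are Hamming distance matrices, whose Schur multiplier norms are unbounded. We use only the entries of such a matrix which correspond to two prescribed distances. This partial matrix has small norm, and a third variable allows us to turn it into a set while keeping both the upper and the lower estimate. The tool for this is a theorem of structural Ramsey theory (\cite{nr1,nr2}; see also \cite[Theorem 2.9]{hk}).

By a \emph{structure} we mean a finite linearly ordered set carrying a fixed finite list of relations of prescribed arities, each consisting of tuples with distinct entries. An \emph{embedding} is an increasing map which preserves the relations and their negations. A structure is \emph{irreducible} if any two of its points occur together in a tuple of one of the listed relations.

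\begin{thm}[Ne\v{s}et\v{r}il--R\"odl]\label{nr}
Let $\mathcal F$ be a family of irreducible structures, and let $\mathcal K$ be the class of structures into which no member of $\mathcal F$ embeds. For all $A,B\in\mathcal K$ and $c\in\N$ there is $U\in\mathcal K$ with the following property. For every colouring of the embeddings $A\to U$ with $c$ colours there is an embedding $B\to U$ such that all embeddings of $A$ into its image have the same colour.
\end{thm}

The two-variable theorem of \cite{bghjn} is needed only for the case $m=2$ of Theorem \ref{t2}.

\begin{thm}[Beke--Goh--Hatami--Jaffe--Naylor]\label{schur}
For every $M$ there is $L$ such that each $\{0,1\}$-valued matrix on $\N\times\N$ of Schur multiplier norm at most $M$ is a signed sum of at most $L$ indicators of sets of the form $\{(x,y):a(x)=b(y)\}$.
\end{thm}

{\bf Remark.} The multidimensional Schur multipliers of \cite{jtt} are defined through the Haagerup tensor product and form a different algebra. We do not consider them here.

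\section{Auxiliary Results}

Throughout this section $m\ge3$ is fixed, and $[n]=\{1,\dots,n\}$. A function of $u=(u_1,\dots,u_m)$ \emph{omits} $u_j$ if it does not depend on $u_j$. We write $\|\cdot\|_{\rm cyl}$ for the norm of $B(\mathcal G)$ when $\mathcal G$ consists of the products $\varphi_1\cdots\varphi_m$, where $\varphi_j$ is unimodular and omits $u_j$.

The lower estimates will be proved for a smaller quantity. Let $\|f\|_*$ be the infimum of the numbers $K$ for which
\begin{equation}\label{star}
f(u)=K\,\langle A_1(u)\cdots A_m(u)\xi,\zeta\rangle .
\end{equation}
Here $\xi,\zeta$ are unit vectors in a Hilbert space, $A_j$ omits $u_j$, and the values of $A_j$ are contractions in a von Neumann algebra $\mathcal M_j$. The algebras $\mathcal M_1,\dots,\mathcal M_m$ are required to commute with each other. If $\|f\|_{\rm cyl}\le1$, then $f=\int\varphi_1\cdots\varphi_m\,d\mu$ for a probability measure $\mu$ on the compact group of the tuples $(\varphi_1,\dots,\varphi_m)$. Taking multiplication operators on $L^2(\mu)$ we get
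\begin{equation}\label{compare}
\|f\|_*\le\|f\|_{\rm cyl}.
\end{equation}
A substitution $u_j=\lambda_j(u_j')$, $j=1,\dots,m$, does not increase $\|f\|_*$.

The upper estimates will come from sets of one special kind. We call $F\subset U^m$ \emph{simple} if
$$
F=\{u:\ (u_1,u_2)\in G,\ a(u)=b(u)\},
$$
where $G\subset U^2$, the function $a$ omits $u_2$, and the function $b$ omits $u_1$. The empty set is simple. Let $\mathcal S(U)$ be the pointwise closed convex hull of the indicators of simple subsets of $U^m$.

\begin{lem}\label{simple}
(a) Let $p$ be a prime. Every $f\in\mathcal S(\N)$ lies in the pointwise closed convex hull of the functions $e_p(h_1+h_2+h_3)$, where $h_j:\N^m\to\F_p$ omits $u_j$. In particular $\|f\|_{\rm cyl}\le1$.

(b) Let $U_1,U_2,\dots$ be disjoint finite subsets of $\N$, and let $f_L\in\mathcal S(U_L)$ be extended by zero to $\N^m$. Then $\sum_Lf_L\in\mathcal S(\N)$.
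\end{lem}

\begin{proof}
(a) Let $F$ be simple. Choose $\varepsilon_0$, and $\varepsilon(z)$ for every value $z$ of $a$ or $b$, independently and uniformly in $\F_p$. Then
$$
\one_F(u)=\E\, e_p\big(-\varepsilon(b(u))+\varepsilon(a(u))+\varepsilon_0\one_{(u_1,u_2)\notin G}\big).
$$
The three summands omit $u_1$, $u_2$ and $u_3$ respectively.

(b) Write $f_L=\E\one_{F_L}$ with independent random simple sets $F_L\subset U_L^m$, given by $G_L,a_L,b_L$. It suffices to check that $\bigcup F_L$ is simple. Take $G=\bigcup G_L$. Put $a(u)=(L,a_L(u))$ if all coordinates of $u$ other than $u_2$ lie in $U_L$. Put $b(u)=(L,b_L(u))$ if all coordinates other than $u_1$ lie in $U_L$. At the remaining points give $a$ one new value and $b$ another.
\end{proof}

For a finite set $X$ and a matrix $\kappa$ on $X\times X$, the Schur multiplier norm is
\begin{equation}\label{schurnorm}
\|\kappa\|_S=\sup\Big|\sum_{x,y}\kappa(x,y)\,a(x)T(x,y)b(y)\Big|,
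\end{equation}
where $a,b$ run over the unit ball of $\ell^2(X)$ and $T$ over the contractions on $\ell^2(X)$. It is also the least $K$ such that $\kappa(x,y)=K\langle \xi(x),\zeta(y)\rangle$ for some vectors in the unit ball of a Hilbert space \cite[Theorem 5.1]{p}. For a function $g$ on a non-empty set $H\subset X\times X$ we put
$$
\|g\|_H=\min\{\|\kappa\|_S:\ \kappa=g\text{ on }H\}.
$$

Given $H$ and $n\in\N$, let
$$
I=[n]^{m-2},\qquad H_n=\{(x,y)\in X^I\times X^I:\ (x_i,y_i)\in H\text{ for all }i\in I\}.
$$
We regard a function on $X^I\times X^I\times I$ as a function of the $m$ variables $x,y,i_3,\dots,i_m$, where $i=(i_3,\dots,i_m)$. Reading an array at an address in this way is a variant of the pattern tensors of \cite{ca,ls}. The proof of the next lemma combines the repeated Cauchy--Schwarz argument of \cite{bns} with the multiplicativity of the dual of the Schur norm (cf.\ \cite{csuu}). What matters for us is that no constant is lost.

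\begin{lem}\label{address}
Let $0<K_0<K$. For every $H$ there is $n$ with the following property. If $g:H\to\{0,1\}$, and $f$ is a function on $X^I\times X^I\times I$ such that $\|f\|_*<K_0$ and
$$
f(x,y,i)=g(x_i,y_i)\qquad\text{for }(x,y)\in H_n,\ i\in I,
$$
then $\|g\|_H\le K$.
\end{lem}

\begin{proof}
There are finitely many functions $g$. So it is enough to fix one with $\|g\|_H>K$ and to show that no such $f$ exists when $n$ is large.

By the Hahn--Banach theorem there is a matrix $D$, supported on $H$, such that
$$
\sum_H Dg=\|g\|_H,\qquad \Big|\sum D\kappa\Big|\le\|\kappa\|_S\quad\text{for all }\kappa .
$$
By \eqref{schurnorm} and the bipolar theorem, $D$ is a convex combination of matrices $a(x)T(x,y)b(y)$ as in \eqref{schurnorm}. Complex conjugates and tensor products of such matrices have the same form. Hence every tensor product $D'$ of copies of $D$ and $\overline D$ satisfies
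\begin{equation}\label{tensor}
\Big|\sum D'\kappa\Big|\le\|\kappa\|_S
\end{equation}
for all matrices $\kappa$ of the corresponding size.

Choose $(x,y)\in H_n$ and $i\in I$ uniformly and independently. The pairs $(x_j,y_j)$, $j\in I$, are then independent and uniform in $H$. Put $\Delta=(\#H)D$ and write $f$ in the form \eqref{star} with the constant $K_0$. Then
$$
\|g\|_H/K_0=\E\,\langle\Phi A_3\cdots A_m\xi,\zeta\rangle,\qquad
\Phi=\Delta(x_i,y_i)A_1A_2 .
$$
The contraction $A_m$ omits $i_m$ and commutes with the other factors. Therefore
\begin{align*}
\big|\E\,\langle\Phi A_3\cdots A_m\xi,\zeta\rangle\big|^2
&\le\E\,\big\|\E_{i_m}\Phi A_3\cdots A_{m-1}\xi\big\|^2\\
&=\E\,\langle\Phi' A_3'\cdots A_{m-1}'\xi,\xi\rangle .
\end{align*}
In the last expression $i_m$ has been replaced by two independent copies $i_m^0,i_m^1$, and $Y'$ stands for $Y(i_m^1)^*Y(i_m^0)$. Each $A_j'$ is again a contraction in $\mathcal M_j$ which omits $i_j$. So the step can be repeated for $i_{m-1},\dots,i_3$. This gives
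\begin{equation}\label{box}
\big(\|g\|_H/K_0\big)^{2^{m-2}}\le
\E\Big[\langle B_1B_2\xi,\xi\rangle\prod_{\omega\in\{0,1\}^{m-2}}\Delta_\omega(x_{i^\omega},y_{i^\omega})\Big].
\end{equation}
Here $i^\omega=(i_3^{\omega_3},\dots,i_m^{\omega_m})$, each $\Delta_\omega$ is $\Delta$ or $\overline\Delta$, and $B_j$ is a product of values of $A_j$ and their adjoints. In particular $B_1,B_2$ are contractions, $B_1$ omits $x$, and $B_2$ omits $y$.

Outside an event of probability at most $m/n$ the addresses $i^\omega$ are all distinct. In that case we condition on them and on the pairs $(x_j,y_j)$ at all other addresses. As a function of $(x_{i^\omega})_\omega$ and $(y_{i^\omega})_\omega$, the number $\langle B_2\xi,B_1^*\xi\rangle$ is a matrix of Schur norm at most $1$. By \eqref{tensor}, the conditional expectation in \eqref{box} has modulus at most $1$. Thus
$$
(K/K_0)^{2^{m-2}}\le 1+\frac mn\,\|\Delta\|_\infty^{2^{m-2}},
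$$
which is false for large $n$.
\end{proof}

\begin{lem}\label{ramsey}
Let $H\subset X\times X$ be non-empty and let $n,c\in\N$. There exist a finite set $U$, a set $G\subset U^2$, and partial functions $\alpha=\alpha(u_1,u_3,\dots,u_m)$ and $\beta=\beta(u_2,u_3,\dots,u_m)$ from $U^{m-1}$ to $X$, such that the set
$$
C=\{u\in U^m:\ (u_1,u_2)\in G,\ \alpha(u)\text{ and }\beta(u)\text{ are defined}\}
$$
has the following properties.

(i) $(\alpha(u),\beta(u))\in H$ for every $u\in C$.

(ii) For every colouring of $U^m$ with $c$ colours there are maps $\lambda_1,\lambda_2:X^I\to U$ and $\lambda_3,\dots,\lambda_m:[n]\to U$ such that, for $(x,y)\in H_n$ and $i\in I$, the point
$$
\lambda(x,y,i)=\big(\lambda_1(x),\lambda_2(y),\lambda_3(i_3),\dots,\lambda_m(i_m)\big)
$$
lies in $C$, the value of $(\alpha,\beta)$ at this point is $(x_i,y_i)$, and the colour of this point depends only on $(x_i,y_i)$.
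\end{lem}

\begin{proof}
We consider structures with a binary relation $G$ and with $(m-1)$-ary relations $R_a,S_a$, $a\in X$. Let $\mathcal K$ consist of the structures in which the $R_a$ are pairwise disjoint, the $S_a$ are pairwise disjoint, and
$$
G(u_1,u_2),\quad R_a(u_1,u_3,\dots,u_m),\quad S_b(u_2,u_3,\dots,u_m)
$$
together imply $(a,b)\in H$. Any two of the points $u_1,\dots,u_m$ occur together in one of these three tuples. So a violation of any of the conditions takes place inside an irreducible substructure, and Theorem \ref{nr} applies to $\mathcal K$.

Let $B$ be the disjoint union of two copies of $X^I$ and $m-2$ copies of $[n]$, ordered so that these $m$ parts follow one another. On the appropriate parts put
$$
G=H_n,\qquad R_a=\{(x,i):x_i=a\},\qquad S_b=\{(y,i):y_i=b\}.
$$
For $(a,b)\in H$ let $A_{ab}$ be the structure on $[m]$ whose only tuples are $G(1,2)$, $R_a(1,3,\dots,m)$ and $S_b(2,3,\dots,m)$. All these structures belong to $\mathcal K$. If $(x,y)\in H_n$, then the $m$-tuple $(x,y,i)$ is an embedding of $A_{x_iy_i}$ into $B$.

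Enumerate the structures $A_{ab}$ as $A^1,\dots,A^h$. Put $U^0=B$, and let $U^j$ be given by Theorem \ref{nr} for $A^j$, $U^{j-1}$ and $c$. Take $U=U^h$ with its relation $G$, and put $\alpha=a$ on $R_a$ and $\beta=b$ on $S_b$. Since $U\in\mathcal K$, these functions are well defined and (i) holds.

A colouring of $U^m$ colours the embeddings of each $A^j$ into $U$. We pass successively to copies of $U^{h-1},\dots,U^0$ on which the embeddings of $A^h,\dots,A^1$ are monochromatic. The restrictions of the resulting embedding $B\to U$ to the $m$ parts of $B$ satisfy (ii).
\end{proof}

It remains to choose $H$. For $\theta\ge1$ put
\begin{equation}\label{eta}
\eta(\theta)=\max_{0\le v\le1}\frac{v-v^\theta}{1+v^\theta}.
\end{equation}
The function $\eta$ is continuous, $\eta(1)=0$, and $\eta(\theta)\to1$ as $\theta\to\infty$. We write $\dist(x,y)$ for the number of coordinates in which two words $x,y\in[N]^r$ differ.

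\begin{lem}\label{hamming}
Let $1\le s<t$ and $L\ge1$ be integers, and let $0<K<1/\eta(t/s)$. There are $N,r$ such that, for
$$
X=[N]^r,\qquad H=\{(x,y)\in X\times X:\ \dist(x,y)\in\{s,t\}\},
$$
the following holds. If $g_1,\dots,g_L:H\to\{0,1\}$ satisfy $\|g_l\|_H\le K$, then $(g_1,\dots,g_L)$ takes the same value at some pair at distance $s$ and at some pair at distance $t$.
\end{lem}

We postpone the proof of Lemma \ref{hamming} to the Appendix.

\section{Proof of Theorems 1, 2 and 3}

All the examples are obtained from the following one.

\begin{prop}\label{main}
Let $m\ge3$ and $M>1$. There is a set $E\subset\N^m$ such that

(a) $\one_E=c_+f_+-c_-f_-$, where $f_+,f_-\in\mathcal S(\N)$, $c_+,c_->0$ and $c_++c_-=M$;

(b) $E$ is not a finite Boolean combination of sets $F$ with $\|\one_F\|_*<M$.
\end{prop}

\begin{proof}
Choose $\theta>1$ with $\eta(\theta)=1/M$, and $v\in(0,1)$ at which the maximum \eqref{eta} is attained. Put
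$$
c_+=\frac1{v-v^\theta},\qquad c_-=\frac{v^\theta}{v-v^\theta}.
$$
Then $c_++c_-=M$.

Fix an integer $L\ge1$, and let $K_0=M-1/L$ and $K=M-1/(2L)$. By the continuity of $\eta$ there are positive integers $s<t$ with $t/s\ge\theta$ and $K<1/\eta(t/s)$. Take $X=[N]^r$ and $H$ from Lemma \ref{hamming}, and then $n$ from Lemma \ref{address}. Apply Lemma \ref{ramsey} with $c=2^L$ to get $U_L,G,\alpha,\beta$ and $C$. Define
$$
E_L=\{u\in C:\ \dist(\alpha(u),\beta(u))=s\}\subset U_L^m .
$$
We place the sets $U_1,U_2,\dots$ disjointly in $\N$ and put $E=\bigcup_LE_L$.

To prove (a), fix $L$ and let $\rho=v^{1/s}$. By Lemma \ref{ramsey}(i), the function $\dist(\alpha,\beta)$ takes only the values $s$ and $t$ on $C$. Hence
$$
\one_{E_L}=\frac{1}{v-\rho^t}\,\one_C\,\rho^{\dist(\alpha,\beta)}-\frac{\rho^t}{v-\rho^t}\,\one_C .
$$
For $J\subset[r]$ let $C_J$ be the set of $u\in C$ for which the words $\alpha(u)$ and $\beta(u)$ agree on $J$. This set is simple: take $a=\alpha|_J$ and $b=\beta|_J$, and give them two different new values where they are undefined. In particular $C=C_\emptyset$ is simple. If $J$ contains each index independently with probability $1-\rho$, then
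$$
\one_C\,\rho^{\dist(\alpha,\beta)}=\E\,\one_{C_J}\in\mathcal S(U_L).
$$
Since $\rho^t\le v^\theta$, the two coefficients above are at most $c_+$ and $c_-$ respectively. As $0\in\mathcal S(U_L)$, we can write $\one_{E_L}=c_+f_{L,+}-c_-f_{L,-}$ with $f_{L,\pm}\in\mathcal S(U_L)$. Now (a) follows from Lemma \ref{simple}(b).

To prove (b), suppose that $E$ is a Boolean combination of $F_1,\dots,F_L$, where $\|\one_{F_l}\|_*<M$. By repeating sets we can increase $L$, so we may assume that $\|\one_{F_l}\|_*<M-1/L$ for all $l$. We use the objects constructed for this $L$.

Colour $u\in U_L^m$ by the vector $(\one_{F_l}(u))_{l\le L}$, and take $\lambda$ from Lemma \ref{ramsey}(ii). There are functions $g_l:H\to\{0,1\}$ such that
$$
\one_{F_l}(\lambda(x,y,i))=g_l(x_i,y_i)\qquad\text{for }(x,y)\in H_n,\ i\in I .
$$
Since $\|\one_{F_l}\circ\lambda\|_*<K_0$, Lemma \ref{address} gives $\|g_l\|_H\le K$. By Lemma \ref{hamming} there are two pairs in $H$, at distances $s$ and $t$, which no $g_l$ distinguishes. Every pair in $H$ has the form $(x_i,y_i)$ with $(x,y)\in H_n$. So we obtain two points of $C$ of the same colour, one in $E$ and the other outside $E$. This is impossible, because the colour of a point determines whether it belongs to $E$.
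\end{proof}

\begin{proof}[Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}]
Theorem \ref{t1} is the case of Theorem \ref{t2} in which $\mathcal E$ consists of the singletons.

Let $E$ be given by Proposition \ref{main}. In Parts A and B below we construct, for the algebra $\mathcal A$ in question, a map $\Theta$ from $\N^m$ to the domain of $\mathcal A$ and a set $E'$ such that
\begin{equation}\label{transfer}
\|\one_{E'}\|_{\mathcal A}\le M,\qquad \Theta^{-1}(E')=E,\qquad
\|f\circ\Theta\|_{\rm cyl}\le\|f\|_{\mathcal A}\quad(f\in\mathcal A).
\end{equation}
This is enough. If $E'$ were a Boolean combination of sets of norm less than $M$, their preimages under $\Theta$ would contradict Proposition \ref{main}(b), by \eqref{compare}. In particular the norm of $E'$ itself cannot be less than $M$.

\medskip
Part A. Let $\mathcal A=V_{\mathcal E}$ with $m\ge3$. We identify the domain of $E$ with $\Z^m$. We identify each of the $k$ coordinates of $\N^k$ with the countable set of integer arrays indexed by the pairs $(a,b)\in[m]^2$ with $a\ne b$. For $w=(w_1,\dots,w_k)$ put
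$$
\sigma_{ab}(w)=\sum_{j\in e_a}w_j(a,b).
$$
This function depends only on the coordinates in $e_a$. Let $Q$ be the set of those $w$ for which $\sigma_{ab}(w)=\sigma_{a'b}(w)$ whenever $a,a'\neq b$. For $w\in Q$ denote the common value by $\sigma_b(w)$, and let $\sigma=(\sigma_1,\dots,\sigma_m):Q\to\Z^m$. The indicator of $Q$ is the product of the functions
$$
\int_0^1e^{2\pi i\tau\sigma_{ab}}e^{-2\pi i\tau\sigma_{a'b}}\,d\tau,
$$
so $\|\one_Q\|_{\mathcal A}\le1$.

For a function $f$ on $\Z^m$ let $Tf$ be $f\circ\sigma$ on $Q$ and zero elsewhere. If $\varphi_a$ is unimodular and omits $u_a$, then
$$
T(\varphi_1\cdots\varphi_m)=\one_Q\prod_{a=1}^m\varphi_a\big((\sigma_{ab})_{b\ne a}\big)
$$
has norm at most $1$ in $\mathcal A$. The map $T$ is linear and pointwise continuous, so $\|Tf\|_{\mathcal A}\le\|f\|_{\rm cyl}$. By Proposition \ref{main}(a) and Lemma \ref{simple}(a), the set $E'=\sigma^{-1}(E)$ has norm at most $M$.

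For $a\ne b$ choose $j(a,b)\in e_a\setminus e_b$. Define $w=\Theta(u)$ by $w_j(a,b)=u_b$ if $j=j(a,b)$, and $w_j(a,b)=0$ otherwise. Then $\Theta(u)\in Q$ and $\sigma(\Theta(u))=u$, so $\Theta^{-1}(E')=E$. The coordinates of $\Theta(u)$ which belong to $e_b$ omit $u_b$. This gives the last condition in \eqref{transfer}.

\medskip
Part B. Let $\mathcal A=B_d(W)$ with $d\ge2$, and take $m=d+1$. Choose a basis $\delta_{a,n}$ of $W$, indexed by $[m]\times\N$, and denote the coordinates by $w_{a,n}$. Put
$$
\Theta(u)=\delta_{1,u_1}+\dots+\delta_{m,u_m},\qquad Q=\Theta(\N^m),\qquad E'=\Theta(E).
$$
The map $\Theta$ is injective. The set $Q$ is the common zero set of the polynomials
$$
w_{a,n}w_{a,n'}\quad(n\neq n'),\qquad \sum_nw_{a,n}-1,\qquad a\in[m].
$$
For each of them $\one_{P=0}=p^{-1}\sum_{j\in\F_p}e_p(jP)$ has norm at most $1$. Taking products and a pointwise limit, we get $\|\one_Q\|_{\mathcal A}\le1$.

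If $h:\N^m\to\F_p$ omits $u_b$, then
$$
P_h(w)=\sum_{(u_a)_{a\ne b}}h(u)\prod_{a\ne b}w_{a,u_a}
$$
is a polynomial of degree at most $d$, and $P_h\circ\Theta=h$. Let $Tf$ be $f\circ\Theta^{-1}$ on $Q$ and zero elsewhere. For $h_1,h_2,h_3$ as in Lemma \ref{simple}(a), the function
$$
T\,e_p(h_1+h_2+h_3)=\one_Q\,e_p(P_{h_1}+P_{h_2}+P_{h_3})
$$
has norm at most $1$. So $T$ maps $\mathcal S(\N)$ into the unit ball of $\mathcal A$, and $\one_{E'}=T\one_E$ has norm at most $M$.

Finally, let $P$ have degree at most $d$. Its $m$-fold difference at $0$ in the directions $\delta_{1,u_1},\dots,\delta_{m,u_m}$ vanishes. Hence $P(\Theta(u))$ is a signed sum of the values $P(\sum_{a\in S}\delta_{a,u_a})$ over the proper subsets $S$ of $[m]$. Each of these omits a variable, which gives the last condition in \eqref{transfer}.

\medskip
Part C. It remains to treat $V_{\mathcal E}$ with $m\le2$. For $m=1$ the norm is the supremum norm, and every idempotent is contractive. For $m=2$ let $z,x,y$ denote the groups of coordinates in $e_1\cap e_2$, $e_1\setminus e_2$ and $e_2\setminus e_1$. The elements of $V_{\mathcal E}$ depend on no other coordinates. If $F$ has norm $M$, then each matrix $\one_F(z,\cdot,\cdot)$ has Schur multiplier norm at most $M$. We apply Theorem \ref{schur} for every $z$, and add empty sets so that the signs do not depend on $z$. This gives
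$$
\one_F(z,x,y)=\sum_{l=1}^{2L}(-1)^l\,\one_{a_l(z,x)=b_l(z,y)} .
$$
Each indicator in this sum is the mean of $\varepsilon(a_l(z,x))\,\varepsilon(b_l(z,y))$ over independent random signs $\varepsilon(\cdot)$. So it is a contractive idempotent.
\end{proof}

{\bf Remark.} Non-abelian groups do not provide the missing building blocks. Let $\Lambda$ be a coset of a subgroup of a product $\Gamma_1\times\dots\times\Gamma_k$ of arbitrary groups, let $\gamma_j:\N\to\Gamma_j$, and put
$$
F=\{w\in\N^k:\ (\gamma_1(w_1),\dots,\gamma_k(w_k))\in\Lambda\}.
$$
The indicator of $\Lambda$ is a coefficient of a quasi-regular representation, given by unit vectors. So $\|\one_F\circ\Theta\|_*\le1$ for the map $\Theta$ of Part A. By Proposition \ref{main}(b), the set in Theorem \ref{t1} is not a Boolean combination of such sets either.

\medskip
{\bf Remark.} The sets $E_L$ are finite, but Theorem \ref{nr} makes them very large. We do not know the true order of the number of contractive idempotents needed to represent a subset of $[n]^3$ of norm at most $M$.

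\section{Appendix}

Here we prove Lemma \ref{hamming}. We first pass to a subcube on which every $g_l$ depends only on the distance. This use of Ramsey's theorem, together with the absence of large triangular submatrices, follows the idea of \cite{fhhh}. On the subcube we estimate the norm by the Fourier transform.

Write $\theta=t/s$ and $\eta=\eta(\theta)$, so that $0<\eta\le1$. By \eqref{eta} we have $0\le v-v^\theta\le\eta(1+v^\theta)$ on $[0,1]$. Putting $v=\rho^s$ we get
\begin{equation}\label{dual}
|\rho^s-(1+\eta)\rho^t|\le\eta\qquad\text{for }0\le\rho\le1 .
\end{equation}
The Schur norms of the $q\times q$ matrices $\one_{a\le b}$ and $\one_{a>b}$ tend to infinity with $q$ \cite{kwp}. Fix $q\ge t$ so large that both norms exceed $K$ and
\begin{equation}\label{q}
K\big(\eta+3t^2/q\big)<1 .
\end{equation}
We take $r$ large in terms of $q$ and $L$, and then $N$ large in terms of $q$, $r$ and $L$. Put $g=(g_1,\dots,g_L)$.

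\medskip
\emph{Reduction to a function of the distance.} Colour each set $Y\subset[N]$ of at most $2r$ elements by the restriction of $g$ to $H\cap(Y^r\times Y^r)$, after identifying $Y$ with $[\#Y]$ in increasing order. The number of colours does not depend on $N$. By Ramsey's theorem there is $A\subset[N]$ with $2qr$ elements such that the colour of $Y\subset A$ depends only on $\#Y$. For words with letters in $A$, the value $g(x,y)$ then depends only on the relative order of the $2r$ letters. Split $A$ into consecutive blocks $A_1<\dots<A_r$ of size $2q$. For $(x,y)\in H$ with $x,y\in\prod_jA_j$, the value $g(x,y)$ depends only on the signs of the differences $x_j-y_j$.

Suppose that reversing one non-zero sign, say the $j$-th, changes some $g_l$. Keep all other letters fixed. Let $x_j$ be the $(2a-1)$-th and $y_j$ the $2b$-th element of $A_j$, where $a,b\in[q]$. All these pairs lie in $H$, and $x_j<y_j$ exactly when $a\le b$. So $g_l$ contains $\one_{a\le b}$ or $\one_{a>b}$ as a $q\times q$ submatrix, contrary to $\|g_l\|_H\le K$. Hence on $\prod_jA_j$ the value $g(x,y)$ depends only on the set $\{j:x_j\ne y_j\}$.

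This is a colouring of the $s$-element and the $t$-element subsets of $[r]$ with $2^L$ colours. By Ramsey's theorem there is a set $R\subset[r]$ of size $q$ whose $s$-element subsets have one colour $g^{(s)}$ and whose $t$-element subsets have one colour $g^{(t)}$. The lemma will follow once we show that $g^{(s)}=g^{(t)}$.

\medskip
\emph{The Fourier estimate.} Fix a letter in $A_j$ for each $j\notin R$, and identify $\prod_{j\in R}A_j$ with the group $Z=(\Z/2q\Z)^q$. Fix $l$. An extension of $g_l$ to $Z\times Z$ has the form $K\langle\xi(x),\zeta(y)\rangle$, with vectors of norm at most $1$. Put
$$
h(z)=K\,\E_{x\in Z}\langle\xi(x+z),\zeta(x)\rangle=\sum_{\chi\in\widehat Z}c_\chi\chi(z).
$$
Then $c_\chi=K\langle\widehat\xi(\chi),\widehat\zeta(\chi)\rangle$, so $\sum|c_\chi|\le K$ by the Cauchy--Schwarz inequality and Parseval's identity. If $z$ has exactly $j$ non-zero coordinates, where $j\in\{s,t\}$, then $h(z)=g_l^{(j)}$.

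For a character $\chi$ let $J\subset R$ be the set of coordinates in which it is non-trivial, and put $\rho_\chi=1-\#J/q$. The mean of $\chi$ over the elements with exactly $j$ non-zero coordinates equals
$$
\E_S\Big(\frac{-1}{2q-1}\Big)^{\#(S\cap J)},
$$
where $S$ is a random $j$-element subset of $R$. This differs from the probability that $S\cap J=\emptyset$ by at most $1/q$. Comparing sampling with and without replacement, we see that this probability differs from $\rho_\chi^j$ by at most $\binom j2/q$. Therefore
$$
\Big|g_l^{(j)}-\sum_\chi c_\chi\rho_\chi^j\Big|\le Kt^2/q\qquad\text{for }j\in\{s,t\}.
$$
Together with \eqref{dual} and \eqref{q} this yields
$$
\big|g_l^{(s)}-(1+\eta)g_l^{(t)}\big|\le K\big(\eta+3t^2/q\big)<1 .
$$
If $g_l^{(s)}\ne g_l^{(t)}$, the left-hand side equals $1$ or $1+\eta$. So $g_l^{(s)}=g_l^{(t)}$ for every $l$, and Lemma \ref{hamming} is proved.

\end{document}
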